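# A short proof of the Miebach–Stötzel theorem on spherical gradient manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miebach and Stötzel proved that the gradient map of a real reductive group $G=K\exp\mathfrak p$ almost separates the $K$-orbits if and only if a minimal parabolic subgroup has an open orbit. We give a short proof based on one inequality, an averaged chart and a dimension count. It uses no product with a flag manifold, no convexity theorem and no invariant theory. A separate complement shows that the gradient map need only be smooth.

## 1. Introduction

Let $U$ be a compact Lie group whose complexification $U^{\mathbb C}$ acts holomorphically on a Kähler manifold $Z$. Assume that $U$ preserves the Kähler form and has an equivariant real-analytic moment map. Let $G=K\exp\mathfrak p$ be a closed subgroup of $U^{\mathbb C}$, where $K=G\cap U$ and $\mathfrak p=\mathfrak g\cap i\mathfrak u$. Let $X\subset Z$ be a nonempty $G$-invariant real-analytic submanifold with $X/G$ connected. We do not assume that $X$ is compact, or that $G$ or $X$ is connected.

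Give $X$ the induced Riemannian metric. Give $\mathfrak g\subset\mathfrak u^{\mathbb C}$ the real part of the Hermitian extension of a $U$-invariant inner product on $\mathfrak u$. Write $\xi\cdot x=\frac{d}{dt}\big|_{0}\exp(t\xi)\cdot x$. The moment map induces the *gradient map* $\mu=\mu_{\mathfrak p}\colon X\to\mathfrak p$. It is $K$-equivariant and satisfies

$$
\langle d\mu_x(v),\eta\rangle=\langle v,\eta\cdot x\rangle\qquad(v\in T_xX,\ \eta\in\mathfrak p).\tag{1.1}
$$

In particular, $\ker d\mu_x=(\mathfrak p\cdot x)^\perp$. For $\gamma\in\mathfrak p$, let $K_\gamma$ be its stabilizer in $K$.

**Theorem** (Miebach–Stötzel [MS]). *The following are equivalent.*

1. *There is a nonempty $K$-invariant open set $\Omega\subset X$ such that $K_{\mu(x)}\cdot x$ is open in $\mu^{-1}(\mu(x))$ for all $x\in\Omega$.*
2. *The orbit $K_{\mu(x)}\cdot x$ is open in $\mu^{-1}(\mu(x))$ for all $x\in X$.*
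3. *A minimal parabolic subgroup of $G$ has an open orbit in $X$.*

In the language of [MS], (1) says that $\mu$ *locally almost separates* the $K$-orbits, and (2) says that it *almost separates* them. One may equivalently ask that $K\cdot x$ be open in $\mu^{-1}(K\cdot\mu(x))$. Indeed, since $K$ is compact, the natural map $\mu^{-1}(\gamma)/K_\gamma\to\mu^{-1}(K\cdot\gamma)/K$ is a closed continuous bijection.

### Previous proofs

For $G=U^{\mathbb C}$ and $X=Z$ compact, the result is due to Brion [Br] and Huckleberry–Wurzbacher [HW]. The latter derive separation from the shifting trick and a separation theorem of Kirwan; see the account in [HKS, §5].

The only proof of the general theorem that I know is the original one. Later work, such as [KM], quotes it. In that proof ([MS, §§4–5]), both nontrivial implications pass to a product $X\times G/Q$ with a shifted gradient map $\tilde\mu$.

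- For (1)⇒(3), the generic fibres of $\mu$ on $K$-orbits are described first. Kostant's convexity theorem is then used to choose a shift for which the minima of $\|\tilde\mu\|^2$ can be controlled. Finally, quotients of fibres of $\mu$ and $\tilde\mu$ are compared and the rank of $\tilde\mu$ is computed.
- For (3)⇒(2), the proof uses the openness of the semistable set [HSt] and the Heinzner–Schwarz slice theorem [HS]. It also uses the finiteness of the number of open orbits in a slice representation, and the fact that orbit closures meet $\tilde\mu^{-1}(0)$ in at most one $K$-orbit [HS].

### What is new

We work on $X$ itself and need neither the shift nor any of the general theorems just listed. Both implications come from one inequality (Lemma 1) for a parabolic subalgebra $\mathfrak q$ attached to the value $\gamma=\mu(x)$.

For (1)⇒(3), the inequality shows at once that $\mathfrak q\cdot x=T_xX$ at a generic point. For (3)⇒(2), it shows that the isotropy algebra of $x$ in $\mathfrak q$ is self-adjoint. If the open orbits are dense, an orbit with self-adjoint isotropy has smaller dimension than its neighbours. We apply this at a point of a component of $\mu^{-1}(\gamma)$ where the orbit dimension is *largest*. This forces the component to be a single orbit of the identity component $K_\gamma^0$.

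The complete proof is in §§2–4. Besides calculus on manifolds and the basic facts on restricted roots, it uses the classical fact that real-analytic sets are locally connected. The optional §5 avoids that fact as well, and extends the theorem to $C^\infty$ moment maps.

### Borrowed ideas

Step 2 of §3 is a condensed form of [MS, §4.2], which adapts an argument of Guillemin and Sternberg [GS]. Positivity of the kind in Lemma 1 is familiar from the Hessian of $\|\mu\|^2$ and from Calabi–Matsushima decompositions; for gradient maps see [HSS, BMP]. The averaged chart is due to H. Cartan and Bochner [Bo]. Lemmas 2 and 3 are an elementary local substitute for the slice theorem of [HS], which also exploits self-adjointness. The use of parabolic subgroups to describe an action locally goes back to [BLV]; see [HZ] for gradient maps.

## 2. The inequality

For $\xi\in\mathfrak g=\mathfrak k\oplus\mathfrak p$, write $\xi=\xi_{\mathfrak k}+\xi_{\mathfrak p}$ and $\xi^*=\xi_{\mathfrak p}-\xi_{\mathfrak k}$. Then $\mathfrak k\perp\mathfrak p$, we have $[\xi,\eta]^*=[\eta^*,\xi^*]$, and $\operatorname{ad}\xi^*$ is the transpose of $\operatorname{ad}\xi$.

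We recall the standard facts on restricted roots [Kn, §§VI.4–5]. A maximal abelian subspace $\mathfrak a\subset\mathfrak p$ gives a decomposition $\mathfrak g=\mathfrak g_0\oplus\bigoplus_{\lambda\in\Lambda}\mathfrak g_\lambda$, with $\mathfrak g_0\cap\mathfrak p=\mathfrak a$ and $\mathfrak g_\lambda^*=\mathfrak g_{-\lambda}$. For a positive system $\Lambda^+$, the subalgebra

$$
\mathfrak q_0=\mathfrak g_0\oplus\bigoplus_{\lambda\in\Lambda^+}\mathfrak g_\lambda
$$

is the Lie algebra of a minimal parabolic subgroup. All subalgebras obtained in this way are conjugate under $K^0$. Thus, for any choice of $\mathfrak q_0$, condition (3) says that $\mathfrak q_0\cdot x=T_xX$ for some $x$.

For $\gamma\in\mathfrak p$, the operator $\operatorname{ad}\gamma$ is symmetric. We attach to $\gamma$ the subalgebras

$$
\mathfrak l=\ker\operatorname{ad}\gamma,\qquad \mathfrak q=\bigoplus_{c\le0}\ker(\operatorname{ad}\gamma-c).
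$$

We have $\mathfrak l^*=\mathfrak l$ and $\mathfrak l\cap\mathfrak k=\mathfrak k_\gamma$. Since $\mathfrak g=\mathfrak q+\mathfrak q^*$, the projection $\xi\mapsto\xi_{\mathfrak p}$ maps $\mathfrak q$ onto $\mathfrak p$. Choose $\mathfrak a$ containing $\gamma$, and choose $\Lambda^+$ so that $\lambda(\gamma)\le0$ for all $\lambda\in\Lambda^+$. Then

$$
\mathfrak q=\mathfrak q_0+\sum_{\lambda\in\Lambda,\ \lambda(\gamma)=0}\mathfrak g_\lambda.\tag{2.1}
$$

**Lemma 1.** *Let $\mu(x)=\gamma$ and $\xi\in\mathfrak q$.*

*(a) We have $\langle\xi_{\mathfrak k}\cdot x,\xi_{\mathfrak p}\cdot x\rangle\ge0$, with equality only if $\xi\in\mathfrak l$.*

*(b) If $\xi\cdot x\perp\xi_{\mathfrak p}\cdot x$, then $\xi_{\mathfrak k},\xi_{\mathfrak p}\in\mathfrak l$ and $\xi_{\mathfrak p}\cdot x=0$.*

*Proof.* Equivariance gives $d\mu_x(\xi_{\mathfrak k}\cdot x)=[\xi_{\mathfrak k},\gamma]$. The symmetric operator $\operatorname{ad}\gamma$ maps $\mathfrak k$ into $\mathfrak p$ and $\mathfrak p$ into $\mathfrak k$. Hence, by (1.1),

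$$
\langle\xi_{\mathfrak k}\cdot x,\xi_{\mathfrak p}\cdot x\rangle=\langle[\xi_{\mathfrak k},\gamma],\xi_{\mathfrak p}\rangle=-\tfrac12\langle[\gamma,\xi],\xi\rangle .
$$

This gives (a), by the definition of $\mathfrak q$. For (b), note that $\langle\xi\cdot x,\xi_{\mathfrak p}\cdot x\rangle$ is the sum of this nonnegative number and $|\xi_{\mathfrak p}\cdot x|^2$. ∎

## 3. Proof of (1)⇒(3)

The points of $\Omega$ at which $d\mu$ has the largest rank form an open set. In this set choose $x$ so that $\operatorname{ad}\mu(x)$ has the largest rank. Both ranks are then constant near $x$. Put $\gamma=\mu(x)$.

**Step 1: $\mathfrak q\cdot x=T_xX$.** By the constant rank theorem, $\mu^{-1}(\gamma)$ is a submanifold near $x$, with tangent space $\ker d\mu_x$. So (1) gives

$$
(\mathfrak p\cdot x)^\perp=\ker d\mu_x=\mathfrak k_\gamma\cdot x\subset\mathfrak q\cdot x .
$$

Any vector $v\perp\mathfrak q\cdot x$ therefore lies in $\mathfrak p\cdot x$. Write $v=\xi_{\mathfrak p}\cdot x$ with $\xi\in\mathfrak q$. Since $v\perp\xi\cdot x$, Lemma 1(b) gives $v=0$.

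**Step 2: $\mathfrak q_0\cdot x=\mathfrak q\cdot x$.** The kernels of $\operatorname{ad}\mu(y)$ form a vector bundle near $x$. So each $\alpha\in\mathfrak l$ is the value at $x$ of a smooth map $y\mapsto\alpha(y)$ with $[\alpha(y),\mu(y)]=0$. Differentiating in a direction $v\in T_xX$ gives $[\alpha,d\mu_x(v)]\in[\gamma,\mathfrak g]=\mathfrak l^\perp$. Thus, for $\beta\in\mathfrak l$,

$$
0=\langle d\mu_x(v),[\alpha^*,\beta]\rangle=\langle v,[\alpha^*,\beta]_{\mathfrak p}\cdot x\rangle .
$$

Hence $\xi_{\mathfrak p}\cdot x=0$ for all $\xi\in[\mathfrak l,\mathfrak l]$.

Let $\lambda$ be a root with $\lambda(\gamma)=0$, let $0\ne e\in\mathfrak g_\lambda$, and put $h=[e,e^*]\in\mathfrak a$. For $H\in\mathfrak a$ we have $\langle h,H\rangle=\lambda(H)|e|^2$, so $h\ne0$ and $\lambda(h)>0$. Both $e$ and $h$ lie in $[\mathfrak l,\mathfrak l]$. Therefore $e_{\mathfrak p}$ and $h$ lie in the isotropy algebra $\mathfrak g_x$, and so does $[h,e_{\mathfrak p}]=\lambda(h)e_{\mathfrak k}$. Thus $e\cdot x=0$.

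By (2.1), $\mathfrak q_0\cdot x=\mathfrak q\cdot x=T_xX$. ∎

## 4. Proof of (3)⇒(2)

### A dimension count

For the moment, let $Q$ be any Lie group, with Lie algebra $\mathfrak q$, acting on a manifold $Y$. Let $\mathfrak h$ be the isotropy algebra of a point $x$, and let $\rho$ be its isotropy representation on $T_xY$. Then

$$
\rho(\xi)(\zeta\cdot x)=[\xi,\zeta]\cdot x\qquad(\xi\in\mathfrak h,\ \zeta\in\mathfrak q).\tag{4.1}
$$

Call $x$ *good* if the following two conditions hold.

- The set $\rho(\mathfrak h)$ is closed under transposition for an inner product on $T_xY$.
- There is a chart centred at $x$, with values in $T_xY$ and with differential the identity at $x$, in which each $\xi\in\mathfrak h$ acts as the linear vector field $\rho(\xi)$.

We use this chart to regard small vectors of $T_xY$ as points of $Y$, with $0$ corresponding to $x$. Put $W=(\mathfrak q\cdot x)^\perp$. By (4.1) and the first condition, both $\mathfrak q\cdot x$ and $W$ are invariant under $\rho(\mathfrak h)$.

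**Lemma 2.** *Suppose that the union of the open $Q$-orbits is dense in $Y$, and let $x$ be good. Then:*

*(a) $\rho(\mathfrak h)w_0=W$ for some $w_0\in W$;*

*(b) $\rho(\mathfrak h)w\neq0$ for every nonzero $w\in W$;*

*(c) $\dim\mathfrak q\cdot w>\dim\mathfrak q\cdot x$ for every sufficiently small nonzero $w\in W$.*

*Proof.* Choose a basis $\zeta_1,\dots,\zeta_d$ of a complement of $\mathfrak h$ in $\mathfrak q$. The vectors $\zeta_i\cdot w$ are independent modulo $W$ when $w=0$, hence for all small $w\in W$. On the other hand, $\mathfrak h\cdot w=\rho(\mathfrak h)w\subset W$. So for small $w\in W$,

$$
\dim\mathfrak q\cdot w=\dim\mathfrak q\cdot x+\dim\rho(\mathfrak h)w.\tag{4.2}
$$

The map $(g,w)\mapsto g\cdot w$ is a submersion at $(1,0)\in Q\times W$. Hence the orbits of the small $w\in W$ cover a neighbourhood of $x$, and one of them, say $Q\cdot w_0$, is open. Now (4.2) gives (a).

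Suppose $w\in W$ and $\rho(\mathfrak h)w=0$. By (a) we can write $w=\rho(\xi)w_0$. Then $|w|^2=\langle w_0,\rho(\xi)^tw\rangle=0$. This proves (b), and (c) follows from (4.2). ∎

### Every point of a fibre is good

Fix $\gamma\in\mathfrak p$ and put $F=\mu^{-1}(\gamma)$. From now on $\mathfrak q$ is again the subalgebra attached to $\gamma$, and $Q\subset G$ is the connected subgroup with Lie algebra $\mathfrak q$.

**Lemma 3.** *Every $x\in F$ is good for the action of $Q$ on $X$. More precisely, $\mathfrak h^*=\mathfrak h$, and $\rho(\xi)^t=\rho(\xi^*)$ with respect to the Riemannian metric.*

*Proof.* If $\xi\in\mathfrak h$, Lemma 1(b) shows that $\xi_{\mathfrak p}\in\mathfrak h$, and so $\xi_{\mathfrak k}\in\mathfrak h$. Thus $\mathfrak h^*=\mathfrak h$. Since the action on $Z$ is holomorphic, we also get $\xi_{\mathfrak k}\in\mathfrak u_x$ and $\xi_{\mathfrak p}\in i\mathfrak u_x$.

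Let $\sigma$ be the unitary isotropy representation of the compact group $U_x$ on $T_xZ$. Take a holomorphic chart $\psi$ of $Z$ centred at $x$, with values in $T_xZ$ and $d\psi_x=\mathrm{id}$. Average it with respect to normalized Haar measure:

$$
\varphi(z)=\int_{U_x}\sigma(u)^{-1}\psi(u\cdot z)\,du .
$$

Then $d\varphi_x=\mathrm{id}$, so $\varphi$ is a $U_x$-equivariant holomorphic chart near $x$. In this chart $\mathfrak u_x$ acts by skew-Hermitian linear vector fields, and hence $i\mathfrak u_x$ acts by Hermitian ones. So each $\xi\in\mathfrak h$ acts by a linear vector field $A_\xi$, and $A_\xi^t=A_{\xi^*}$.

The flow of $\xi$ preserves $X$, so $A_\xi$ preserves $T_xX$ and restricts there to $\rho(\xi)$. The same holds for $\xi^*$. Hence $A_\xi$ commutes with the orthogonal projection $\pi\colon T_xZ\to T_xX$, and $\pi\circ\varphi|_X$ is the required chart. ∎

### Conclusion

Assume (3).

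**Step 1: the union of the open $Q$-orbits is dense.** Take $\mathfrak q_0\subset\mathfrak q$ as in (2.1), and take $x_0$ with $\mathfrak q_0\cdot x_0=T_{x_0}X$. Let $X'$ be a component of $X$. Since $X/G$ is connected and $G=K\exp\mathfrak p$, there is $k\in K$ with $k\cdot x_0\in X'$. After multiplying $k$ on the left by an element of $K^0$, we may assume that $\operatorname{Ad}(k)\mathfrak q_0=\mathfrak q_0$.

The vector fields from $\mathfrak q$ then span the tangent space at $k\cdot x_0$. Being real-analytic, they span the tangent space on a dense subset of $X'$.

**Step 2: each connected component $C$ of $F$ is a $K_\gamma^0$-orbit.** Choose $x\in C$ with $\dim\mathfrak q\cdot x$ as large as possible. By Step 1 and Lemma 3, Lemma 2 applies at $x$.

Let $\mathfrak r$ be a linear complement of $\mathfrak k_\gamma+\mathfrak h$ in $\mathfrak q$. If $\eta\in\mathfrak r$ and $d\mu_x(\eta\cdot x)=0$, then $\eta\cdot x\perp\eta_{\mathfrak p}\cdot x$. Lemma 1(b) gives $\eta_{\mathfrak k}\in\mathfrak k_\gamma$ and $\eta_{\mathfrak p}\in\mathfrak h$, so $\eta=0$. Thus

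$$
\mathfrak r\to\mathfrak p,\qquad\eta\mapsto\mu(\exp(\eta)\cdot x)\tag{4.3}
$$

is an immersion at $0$, and is therefore injective near $0$.

We have $T_xX=\mathfrak k_\gamma\cdot x+\mathfrak r\cdot x+W$. By the submersion theorem, every $y\in C$ near $x$ can be written as

$$
y=\exp(\kappa)\exp(\eta)\cdot w
$$

with $\kappa\in\mathfrak k_\gamma$, $\eta\in\mathfrak r$ and $w\in W$ all small. By the choice of $x$,

$$
\dim\mathfrak q\cdot w=\dim\mathfrak q\cdot y\le\dim\mathfrak q\cdot x .
$$

So $w=0$ by Lemma 2(c), that is, $y=\exp(\kappa)\exp(\eta)\cdot x$. Equivariance now gives $\mu(\exp(\eta)\cdot x)=\gamma$, and the injectivity of (4.3) gives $\eta=0$. Hence $y\in K_\gamma^0\cdot x$.

The connected group $K_\gamma^0$ preserves $C$, and we have shown that its orbit through $x$ is open in $C$. This orbit is also compact, so it equals $C$.

**Step 3.** The zero set of a real-analytic map is locally connected [BM, Corollary 2.7], so the components of $F$ are open in $F$. By Step 2, every $K_\gamma$-orbit in $F$ is a union of components, and so is open in $F$. As $\gamma$ was arbitrary, (2) holds.

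The implication (2)⇒(1) is trivial, so the theorem is proved. ∎

## 5. Complement: smooth moment maps

This section is not needed for the theorem. Analyticity of $\mu$ was used only in Step 3 above, and it can be avoided by applying Lemma 2 twice.

**Proposition.** *The theorem remains true if the moment map is only $C^\infty$, with $X$ still a real-analytic submanifold.*

*Proof.* Only (3)⇒(2) needs an argument. Assume (3), and suppose that $K_\gamma\cdot x$ is not open in $F$ for some $x\in F$. By Step 1 of §4 and Lemma 3, Lemma 2 applies at $x$. We work in the chart of Lemma 3.

There are points $y_n\in F\setminus K_\gamma\cdot x$ converging to $x$. The subspace $(\mathfrak k_\gamma\cdot x)^\perp$ is transverse to $K_\gamma\cdot x$ at $x$. After moving the $y_n$ by elements of $K_\gamma$ tending to $1$, we may therefore assume that they lie in this subspace. Passing to a subsequence, let $v=\lim y_n/|y_n|$. Then $v\perp\mathfrak k_\gamma\cdot x$ and $d\mu_x(v)=0$.

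For $\xi\in\mathfrak h\cap\mathfrak p$, integrating (1.1) along a ray gives

$$
\langle\mu(y)-\gamma,\xi\rangle=\tfrac12\langle\rho(\xi)y,y\rangle+O(|y|^3).
$$

Taking $y=y_n$ shows that $\langle\rho(\xi)v,v\rangle=0$. This also holds for $\xi\in\mathfrak h\cap\mathfrak k$, because $\rho(\xi)$ is then skew. Altogether,

$$
v\perp\mathfrak k_\gamma\cdot x+\mathfrak p\cdot x+\rho(\mathfrak h)v.\tag{5.1}
$$

Let $w$ be the orthogonal projection of $v$ to $W$.

**Claim.** *If $\rho(\xi)w=tw$ with $\xi\in\mathfrak h$ and $t\in\mathbb R$, then $t=0$ and $\rho(\xi_{\mathfrak p})w=0$.*

The hypothesis says that $\rho(\xi)v-tv+\zeta\cdot x=0$ for some $\zeta\in\mathfrak q$. Write this as $a+b=0$, where

$$
a=\rho(\xi_{\mathfrak k})v-tv+\zeta_{\mathfrak k}\cdot x,\qquad b=\rho(\xi_{\mathfrak p})v+\zeta_{\mathfrak p}\cdot x .
$$

Formula (4.1) holds for all $\zeta\in\mathfrak g$, since $G$ acts on $X$. Using it together with $\rho(\xi)^t=\rho(\xi^*)$, we obtain

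$$
\langle a,b\rangle=\Big\langle v,\ \tfrac12\rho([\xi_{\mathfrak p},\xi_{\mathfrak k}])v+\big([\xi_{\mathfrak p},\zeta_{\mathfrak k}]-[\xi_{\mathfrak k},\zeta_{\mathfrak p}]\big)\cdot x-tb\Big\rangle+\langle\zeta_{\mathfrak k}\cdot x,\zeta_{\mathfrak p}\cdot x\rangle .
$$

The first term vanishes by (5.1), and the left side equals $-|b|^2$. Lemma 1(a) therefore gives $a=b=0$ and $\zeta\in\mathfrak l$. Since $\zeta_{\mathfrak k}\in\mathfrak k_\gamma$, we get $0=\langle a,v\rangle=-t$ from (5.1). Since $\zeta_{\mathfrak p}\in\mathfrak q$, projecting $b=0$ to $W$ gives $\rho(\xi_{\mathfrak p})w=0$. This proves the claim.

Now consider the linear action of the connected isotropy group $Q_x^0$ on $W$. It has an open orbit by Lemma 2(a). Since its vector fields are linear, the union of its open orbits is dense. By the claim, the isotropy algebra $\mathfrak h_w$ is stable under $*$. So $w$ is a good point for this action, with chart $w'\mapsto w'-w$.

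The claim with $t=1$ shows that $w\notin\rho(\mathfrak h)w$. The orthogonal projection of $w$ to $W\cap(\rho(\mathfrak h)w)^\perp$ is therefore nonzero. It is annihilated by $\mathfrak h_w$, because this projection commutes with $\rho(\mathfrak h_w)$. This contradicts Lemma 2(b) at the point $w$. ∎
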